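\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\inp}[2]{\langle #1,#2 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Interpolation for every Fuchsian group]{Abrahamse's interpolation theorem \\ for every Fuchsian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Abrahamse's interpolation theorem, and the accompanying Nehari formula, for the fixed-point subalgebra of $H^\infty$ under an arbitrary Fuchsian group $\Gamma$, and hence on every hyperbolic Riemann surface. Earlier versions required a finite-dimensional defect space or a group of Widom type. The data may be matrix-valued, and a $k\times k$ problem is decided by the $k$-dimensional unitary representations of $\Gamma$. For a compact bordered surface we show that this test is optimal: no neighborhood of an irreducible representation can be omitted. For such a surface, with $\Gamma$ free of rank $g$, we also show that the $C^\ast$-envelope of the $n$-point quotient algebra is $M_n(C^\ast(\Gamma))$ whenever $n\geq 2g+2$.
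\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The aim of this paper is to free Abrahamse's interpolation theorem from all hypotheses on the underlying surface. A Riemann surface that carries a nonconstant bounded holomorphic function is the quotient of the disk $\bb{D}$ by a Fuchsian group $\Gamma$. Its bounded holomorphic functions lift to the algebra $H^\infty_\Gamma$ of $\Gamma$-invariant elements of $H^\infty$. Each character $\sigma\in\hat\Gamma$ determines a space $H^2_\sigma=\{h\in H^2: h\circ\gamma=\sigma(\gamma)h\text{ for }\gamma\in\Gamma\}$, with reproducing kernel $K^\sigma$. Abrahamse~\cite{abrahamse} solved the Pick problem on a finitely connected planar domain in terms of these kernels, and Raghupathi~\cite{raghupathi} extended the solution as follows.

\begin{thm}[Abrahamse, Raghupathi]\label{old}
Suppose that $\Gamma$ is of convergence type and that the defect space $L^2_\Gamma\ominus(H^2_\Gamma+\cl{H^2_\Gamma})$ is finite dimensional. The closed unit ball of $H^\infty_\Gamma$ contains a function with values $w_1,\ldots,w_n$ at the points $z_1,\ldots,z_n\in\bb{D}$ exactly when $[(1-w_i\cl{w_j})K^\sigma(z_i,z_j)]\geq0$ for every $\sigma\in\hat\Gamma$.
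\end{thm}

Kupin and Yuditskii~\cite{kupinyuditskii} obtained scalar Nehari and Pick theorems, for character automorphic functions, in the setting of groups of Widom type; see also Kheifets~\cite{kheifets}. Ball~\cite{ball} solved the matrix-valued problem on finitely connected domains, with unitary representations in place of characters. There are also Pick theorems for general uniform algebras, due to Cole, Lewis and Wermer~\cite{clw}, and for all weak$^\ast$ closed subalgebras of $H^\infty$, due to Raghupathi and Wick~\cite{raghupathiwick} and Davidson and Hamilton~\cite{davidsonhamilton}. These use the kernels of the cyclic subspaces generated by the algebra, and so presuppose a knowledge of the algebra itself.

The proof of Theorem~\ref{old} passes from cyclic subspaces to the spaces $H^2_\sigma$ by showing that $H^\infty_\Gamma u$ is dense in $H^2_\sigma$ for each outer $u\in H^2_\sigma$. For general $\Gamma$ this is false even when $u=1$, since there are surfaces with nonconstant $H^2$ functions and no nonconstant bounded ones~\cite{heins}. We will see that the interpolation theorem is nevertheless true. The point is to look for the solution among all $H^2$ interpolants and to let the minimax theorem select a bounded one, so that no density statement is needed. The idea of applying the minimax theorem to weighted $H^2$ estimates is borrowed from the work of Amar~\cite{amar} and of Trent and Wick~\cite{trentwick} on the Toeplitz corona problem in several variables.

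Three problems are posed at the end of~\cite{raghupathi}: to solve the matrix-valued problem, to find how many characters are needed, and to compute the $C^\ast$-envelope of the quotient algebra. We settle the first for all groups, and we address the other two for compact bordered surfaces. For scalar data on planar domains the second problem was studied by Ball and Clancey~\cite{ballclancey}, who showed that no open set of characters can be discarded, and by Vinnikov and Fedorov~\cite{vinnikovfedorov}, who reduced the family for fixed nodes. On the third, McCullough and Paulsen~\cite{mcculloughpaulsen} found the envelope $M_n(C(\bb{T}))$ for $n\geq3$ points in an annulus. Ben Ayun and Shamovich~\cite{benayun} have related results for a nodal curve.

\subsection{Notation}
Hilbert spaces are separable, and representations of $\Gamma$ are unitary. Integrals are taken against normalized Lebesgue measure on $\bb{T}$. A subscript $\Gamma$ indicates the invariant elements of a space. We write $\Rep_k(\Gamma)$ for the compact space of homomorphisms $\Gamma\to U(k)$, and $1$ for a trivial representation of any dimension. If $\rho$ is a representation on $\mc{E}$, then
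\[
L^2_\rho=\{h\in L^2(\mc{E}): h\circ\gamma=\rho(\gamma)h\text{ for }\gamma\in\Gamma\},\qquad H^2_\rho=L^2_\rho\cap H^2(\mc{E}).
\]
The reproducing kernel of $H^2_\rho$ is $K^\rho(z,w)\in B(\mc{E})$. It may be zero.

Let $\alpha$ and $\beta$ be representations on $\mc{F}$ and $\mc{E}$. A $B(\mc{E},\mc{F})$-valued function $F$ has \emph{type} $(\alpha,\beta)$ if $F\circ\gamma=\alpha(\gamma)F\beta(\gamma)^\ast$ for all $\gamma$. The product of functions of types $(\alpha,\beta)$ and $(\beta,\rho)$ has type $(\alpha,\rho)$. For $\beta\in\Rep_k(\Gamma)$ we denote by $L^p(\alpha,\beta)$ and $H^p(\alpha,\beta)$ the Lebesgue and Hardy spaces of functions of this type. We use the Hilbert--Schmidt norm when $p=2$ and the operator norm when $p=\infty$. The identification $B(\bb{C}^k,\mc{F})=\mc{F}\otimes\bb{C}^k$ gives
\[
H^2(\alpha,\beta)=H^2_{\alpha\otimes\cl\beta}.
\]
A \emph{unit} is a bounded holomorphic operator-valued function on $\bb{D}$ with a bounded holomorphic inverse. An infinite matrix is called positive if its finite principal submatrices are positive semidefinite.

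\subsection{Outline of our work}
Section~\ref{factorization} contains a factorization lemma and the minimax argument. In Section~\ref{main} we use them to prove a distance formula, whose simplest case is the following.

\begin{thm}\label{nehari}
For every Fuchsian group $\Gamma$ and every $f\in L^\infty_\Gamma$,
\[
\norm{f+H^\infty_\Gamma}=\sup_{\sigma\in\hat\Gamma}\norm{(I-P_{H^2_\sigma})M_fP_{H^2_\sigma}}.
\]
\end{thm}

The same section contains our main result. Its case $k=1$ is Theorem~\ref{old} with both hypotheses removed.

\begin{thm}\label{pick}
Let $\Gamma$ be any Fuchsian group, let $(z_j)$ be any family of points of $\bb{D}$, and let $W_j\in M_k$. There is an $F\in M_k(H^\infty_\Gamma)$ with $\norm{F}_\infty\leq1$ and $F(z_j)=W_j$ for all $j$ if and only if
\[
A_\rho:=\big[(I-W_iW_j^\ast)\otimes K^\rho(z_i,z_j)\big]\geq0
\]
for every $\rho\in\Rep_k(\Gamma)$.
\end{thm}

In Sections~\ref{bordered}--\ref{envelope} we take $\Gamma$ to be the deck group of a compact bordered surface, so that $\Gamma$ is free of some finite rank $g$. We assume $g\geq 1$. Call a set $S\subseteq\Rep_k(\Gamma)$ \emph{sufficient} if every $k\times k$ problem with finitely many nodes that satisfies $A_\rho\geq0$ for all $\rho\in S$ has a solution. After some preparation in Section~\ref{bordered}, we show in Section~\ref{optimal} that the family of tests in Theorem~\ref{pick} cannot be reduced.

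\begin{thm}\label{sharp}
Let $\Gamma$ be the deck group of a compact bordered surface, and let $S\subseteq\Rep_k(\Gamma)$ be invariant under unitary conjugation. If $S$ is sufficient, then its closure contains every irreducible element of $\Rep_k(\Gamma)$. If $k=1$ or $g\geq2$, then $S$ is sufficient if and only if it is dense.
\end{thm}

In particular, when $g,k\geq2$ some unsolvable $k\times k$ problem passes the test for all representations of dimension less than $k$. Section~\ref{envelope} treats the $C^\ast$-envelope. Here $C^\ast(\Gamma)$ denotes the full group $C^\ast$-algebra.

\begin{thm}\label{env}
Let $\Gamma$ be the deck group of a compact bordered surface, and let $\mc{I}\subseteq H^\infty_\Gamma$ be the ideal of functions that vanish on $n$ given distinct orbits. If $n\geq2g+2$, then $C^\ast_e(H^\infty_\Gamma/\mc{I})\cong M_n(C^\ast(\Gamma))$.
\end{thm}

\section{Factorization and the minimax principle}\label{factorization}

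In this section and the next, $\Gamma$ is an arbitrary Fuchsian group, $\alpha$ is a representation on $\mc{F}$, and $\beta\in\Rep_k(\Gamma)$.

\subsection{Factorization of weights}
An outer function with invariant modulus is character automorphic. We need the matrix form of this familiar fact.

\begin{lemma}\label{factor}
If $D\in L^\infty(\beta,\beta)$ and $D\geq\epsilon I$ for some $\epsilon>0$, then $D=UU^\ast$ on $\bb{T}$ for some $\rho\in\Rep_k(\Gamma)$ and some unit $U$ of type $(\beta,\rho)$.
\end{lemma}

\begin{proof}
By the Wiener--Masani theorem~\cite{wienermasani}, a positive matrix function that is bounded above and below can be written as $UU^\ast$ with $U$ a unit. Factor $D$ in this way. For $\gamma\in\Gamma$, the unit $U^{-1}\beta(\gamma)^\ast(U\circ\gamma)$ is unitary on $\bb{T}$, because $D\circ\gamma=\beta(\gamma)D\beta(\gamma)^\ast$. This function and its adjoint both belong to $M_k(H^\infty)$, so it is a constant unitary matrix, which we call $\rho(\gamma)^\ast$. Thus $U\circ\gamma=\beta(\gamma)U\rho(\gamma)^\ast$. Applying this identity twice shows that $\rho$ is a homomorphism.
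\end{proof}

\subsection{Bounded elements of convex sets}
We use the minimax theorem in the following form~\cite{fan}. Let $X$ be a compact convex set and $Y$ a convex set. If $L:X\times Y\to\bb{R}$ is convex and lower semicontinuous in the first variable and concave in the second, then $\min_X\sup_YL=\sup_Y\min_XL$.

\begin{prop}\label{minimax}
Let $\mc{C}\subseteq L^2(\alpha,\beta)$ be closed and convex, and let $t\geq0$. Suppose that for every $\rho\in\Rep_k(\Gamma)$ and every unit $U$ of type $(\beta,\rho)$ there is an $F\in\mc{C}$ with $\norm{FU}_2\leq t\norm{U}_2$. Then there is an $F\in\mc{C}$ with $\norm{F}_\infty\leq t$.
\end{prop}

\begin{proof}
Fix $0<\epsilon<1/k$ and put
\[
X=\{F\in\mc{C}:\norm{F}_2^2\leq t^2/\epsilon\},\qquad
Y=\Big\{D\in L^\infty(\beta,\beta): D\geq\epsilon I,\ \int\tr D=1\Big\}.
\]
Both sets are convex, and $X$ is weakly compact. The function $L(F,D)=\int\tr(F^\ast FD)$ is affine in $D$. In $F$ it is convex and norm continuous, hence weakly lower semicontinuous.

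Given $D\in Y$, write $D=UU^\ast$ as in Lemma~\ref{factor}. Then $\norm{U}_2=1$, so the hypothesis gives $F\in\mc{C}$ with $L(F,D)=\norm{FU}_2^2\leq t^2$. This $F$ lies in $X$ because $D\geq\epsilon I$. By the minimax theorem there is a single $F\in X$ with $L(F,D)\leq t^2$ for all $D\in Y$.

Let $0\leq s<\norm{F}_\infty^2$, where the right side may a priori be infinite. Let $E(\zeta)$ be the spectral projection of $F(\zeta)^\ast F(\zeta)$ for the interval $(s,\infty)$. Since $F^\ast F$ has type $(\beta,\beta)$, the function $E$ is a nonzero element of $L^\infty(\beta,\beta)$. Hence
\[
D=\epsilon I+(1-k\epsilon)\Big(\int\tr E\Big)^{-1}E
\]
belongs to $Y$, and $t^2\geq L(F,D)\geq(1-k\epsilon)s$.

It follows that the sets $\{F\in\mc{C}:(1-k\epsilon)\norm{F}_\infty^2\leq t^2\}$ are nonempty. They are weakly compact and they decrease as $\epsilon\downarrow0$. Any point of their intersection will do.
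\end{proof}

\section{Abrahamse's theorem for an arbitrary group}\label{main}

We begin with the distance formula. Let $\mc{M}$ be a closed subspace of $L^2(\mc{F})$ with $z\mc{M}\subseteq\mc{M}$. For $\rho\in\Rep_k(\Gamma)$, let $\mc{M}_\rho$ consist of the elements of $L^2(\alpha,\rho)$ whose columns lie in $\mc{M}$.

\begin{thm}\label{distance}
For every $F\in L^\infty(\alpha,\beta)$,
\[
\min_{G\in\mc{M}_\beta}\norm{F+G}_\infty=\sup_{\rho\in\Rep_k(\Gamma)}\big\|(I-P_{\mc{M}_\rho})M_F|_{H^2(\beta,\rho)}\big\|.
\]
\end{thm}

\begin{proof}
Call the right side $t$. Suppose that $G\in\mc{M}_\beta$, that $U\in H^2(\beta,\rho)$, and that one of the two is bounded. Then $GU$ has type $(\alpha,\rho)$, and approximating $U$ by its Fej\'er means shows that its columns lie in $\mc{M}$. So $GU\in\mc{M}_\rho$. For bounded $G$ this gives $\dist(FU,\mc{M}_\rho)\leq\norm{F+G}_\infty\norm{U}_2$, and therefore $t\leq\norm{F+G}_\infty$.

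Now let $U$ be a unit of type $(\beta,\rho)$. The same observation, applied to $U$ and $U^{-1}$, gives $\mc{M}_\rho=\mc{M}_\beta U$. Hence some $G\in\mc{M}_\beta$ satisfies
\[
\norm{(F+G)U}_2=\dist(FU,\mc{M}_\rho)\leq t\norm{U}_2.
\]
Proposition~\ref{minimax}, with $\mc{C}=F+\mc{M}_\beta$, completes the proof.
\end{proof}

Theorem~\ref{nehari} is the scalar case with $\alpha=\beta=1$ and $\mc{M}=H^2$. Taking for $\mc{M}$ the functions in $H^2$ that vanish on a given set yields the distance to the corresponding ideal of $H^\infty_\Gamma$.

The interpolation theorem does not follow formally from this, since we do not know in advance that any bounded function takes the prescribed values. We prove it directly, in a tangential form.

\begin{thm}\label{tangential}
Let $\mc{G}$ be a Hilbert space. For $j$ in any index set, let $z_j\in\bb{D}$, $X_j\in B(\mc{F},\mc{G})$ and $Y_j\in B(\bb{C}^k,\mc{G})$. There is an $F\in H^\infty(\alpha,\beta)$ with $\norm{F}_\infty\leq1$ and $X_jF(z_j)=Y_j$ for all $j$ if and only if
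\begin{equation}\label{condition}
\big[(X_i\otimes I)K^{\alpha\otimes\rho}(z_i,z_j)(X_j\otimes I)^\ast-(Y_i\otimes I)K^{\beta\otimes\rho}(z_i,z_j)(Y_j\otimes I)^\ast\big]\geq0
\end{equation}
for every $\rho\in\Rep_k(\Gamma)$.
\end{thm}

\begin{proof}
Fix $\rho$. Define $E_jh=X_jh(z_j)$ on $H^2(\alpha,\rho)$ and $E_j'h=Y_jh(z_j)$ on $H^2(\beta,\rho)$. The matrix~\eqref{condition} for $\cl\rho$ is $[E_iE_j^\ast-E_i'E_j'^\ast]$. It is positive exactly when $E_j^\ast\xi\mapsto E_j'^\ast\xi$ extends to a linear contraction. Taking adjoints, this means that there is a contraction $T:H^2(\beta,\rho)\to H^2(\alpha,\rho)$ with
\begin{equation}\label{contraction}
X_j(Th)(z_j)=Y_jh(z_j)\quad\text{for all $h$ and $j$}.
\end{equation}
If a solution $F$ exists, then we may take $T=M_F$.

Conversely, suppose that $T$ exists for every $\rho$. The set
\[
\mc{C}=\{F\in H^2(\alpha,\beta):X_jF(z_j)=Y_j\text{ for all }j\}
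\]
is closed and convex. If $U$ is a unit of type $(\beta,\rho)$, then $F=(TU)U^{-1}$ belongs to $\mc{C}$ by~\eqref{contraction}, and $\norm{FU}_2=\norm{TU}_2\leq\norm{U}_2$. Proposition~\ref{minimax} now supplies a solution.
\end{proof}

Since $K^{1\otimes\rho}=I\otimes K^\rho$, Theorem~\ref{pick} is the case $\alpha=\beta=1$, $X_j=I$, $Y_j=W_j$. When $\alpha$ and $\beta$ are characters we obtain the criterion of Kupin and Yuditskii, now for every group. The next corollary covers operator-valued data.

\begin{cor}
Let $X_j\in B(\mc{F},\mc{G})$ and $Y_j\in B(\mc{E},\mc{G})$. There is an invariant holomorphic $F:\bb{D}\to B(\mc{E},\mc{F})$ with $\norm{F}_\infty\leq1$ and $X_jF(z_j)=Y_j$ for all $j$ if and only if $[(X_iX_j^\ast-Y_iY_j^\ast)\otimes K^\rho(z_i,z_j)]\geq0$ for all finite-dimensional $\rho$.
\end{cor}

\begin{proof}
Necessity is proved as before. For sufficiency, let $P_k$ be finite rank projections increasing to $I_{\mc{E}}$. Since $[Y_i(I-P_k)Y_j^\ast\otimes K^\rho(z_i,z_j)]\geq0$, Theorem~\ref{tangential} solves the problem with $Y_jP_k$ in place of $Y_j$. By Montel's theorem a subsequence of these solutions converges pointwise in the weak operator topology, and the limit is the desired $F$.
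\end{proof}

Taking every point of $\bb{D}$ as a node in Theorem~\ref{tangential}, with $k=1$, $X_z=(f_1(z),\ldots,f_n(z))$ and $Y_z=\delta$, gives a Toeplitz corona theorem on every surface.

\begin{cor}
Let $f_1,\ldots,f_n\in H^\infty_\Gamma$ and $\delta>0$. There are $u_i\in H^\infty_\Gamma$ with $\sum f_iu_i=1$ and $\sum\abs{u_i}^2\leq\delta^{-2}$ if and only if the kernel $(\sum f_i(z)\cl{f_i(w)}-\delta^2)K^\sigma(z,w)$ is positive semidefinite for every $\sigma\in\hat\Gamma$.
\end{cor}

\section{Bordered surfaces and their kernel functions}\label{bordered}

\subsection{Classical results}
From now on $R=\bb{D}/\Gamma$ is the interior of a compact bordered surface $\cl R$ with nonempty boundary, and $\Gamma$ is the deck group. It is free on $g\geq1$ generators, where $g$ is the genus of the double $\hat R$. The limit set $\Lambda\subseteq\bb{T}$ has measure zero. If $\Omega=\cl{\bb{D}}\setminus\Lambda$, then $\Omega/\Gamma=\cl R$ and $(\hat{\bb{C}}\setminus\Lambda)/\Gamma=\hat R$.

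We identify invariant functions with functions on $R$ or $\partial R$. Lebesgue measure then becomes harmonic measure, which has a positive real-analytic density. The word \emph{continuous} will mean continuous off $\Lambda$. Let $A(R)$ be the algebra of continuous functions on $\cl R$ that are holomorphic in $R$. We use the following known facts.

\begin{enumerate}
\item[(a)] For every representation $\rho$ there is a continuous unit of type $(1,\rho)$. This is the triviality of holomorphic Hilbert bundles over an open surface containing $\cl R$; see~\cite{bungart,abrahamsedouglas}.
\item[(b)] A measure on $\partial R$ annihilates $A(R)$ exactly when it is the boundary value of a holomorphic differential of class $H^1$~\cite{royden}.
\item[(c)] The defect space $N=\{v\in L^1_\Gamma:\int fv=\int\cl fv=0\text{ for }f\in A(R)\}$ has a basis of $g$ real functions $\nu_1,\ldots,\nu_g$. Its nonzero elements are real-analytic on $\partial R$ and have finitely many zeros, being quotients of holomorphic differentials on $\hat R$ by harmonic measure~\cite{royden,forelli}.
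\item[(d)] There is a continuous, unimodular, character automorphic function $\theta$ on $\bb{T}$ such that $L^2_\rho\ominus H^2_\rho=L^2_\rho\cap\theta\cl{H^2(\bb{C}^d)}$ for every $d$ and every $\rho\in\Rep_d(\Gamma)$. For the scalar case see~\cite{hasumi} or~\cite[Section~1.2]{kheifets}. The general case follows from it: if $U$ is as in (a), then $h\in L^2_\rho$ is orthogonal to $H^2_\rho=U^{-1}H^2_1$ exactly when $(U^\ast)^{-1}h\perp H^2_1$.
\item[(e)] There is a nonconstant $\phi\in A(R)$ with $\abs{\phi}=1$ on $\partial R$~\cite{ahlfors}.
\item[(f)] There is a polynomial $p$ whose Poincar\'e series $\Theta=\sum_\gamma(p\circ\gamma)(\gamma')^2$ has no zeros in $\Omega$~\cite{earlemarden}.
\end{enumerate}

We also note a division property. Suppose that $q\in A(R)$ has no zeros on $\partial R$, that $h\in H^2_\rho$, and that $h/q$ is holomorphic. Then $h/q\in H^2_\rho$. Indeed, $\abs{q}$ is bounded below off a compact subset of $R$, so $\norm{h/q}\leq C(1+\norm{h})$ pointwise.

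\begin{lemma}\label{inner}
\begin{enumerate}
\item If $c\in C(\partial R)$, then $\dist(\phi^nc,A(R))\to0$ as $n\to\infty$.
\item Every $\chi\in\hat\Gamma$ is the character of a continuous inner function.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The spaces $\cl\phi^{\,n}A(R)$ increase with $n$. By (b), a measure that annihilates all of them is a holomorphic differential divisible by every power of $\phi$. Since $\phi$ has a zero, the measure vanishes. So the union of these spaces is dense in $C(\partial R)$.

(2) Since $\Gamma$ is free, $\chi=\sigma^2$ for some character $\sigma$. A line bundle on $\hat R$ has a nonzero meromorphic section, so there is a nonzero meromorphic $f$ on $\hat{\bb{C}}\setminus\Lambda$ with character $\sigma$. The function $f(z)/\cl{f(1/\cl z)}$ has character $\chi$ and modulus one on $\bb{T}\setminus\Lambda$. Its poles in $\bb{D}$ form finitely many orbits. We remove them by multiplying by factors $(\phi-\phi(a))/(1-\cl{\phi(a)}\phi)$.
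\end{proof}

\subsection{A universal kernel}
All the kernels $K^\rho$ come from one kernel with values in $C^\ast(\Gamma)$. To see this we combine the projection of Earle and Marden~\cite{earlemarden} with the Kerzman--Stein formula for the orthogonal projection onto the range of an idempotent.

\begin{prop}\label{universal}
There is a function $\kappa:\bb{D}\times\bb{D}\to C^\ast(\Gamma)$ such that $K^\rho(z,w)=\rho(\kappa(z,w))$ for every representation $\rho$. If $z_1,\ldots,z_n$ lie in distinct orbits, then $[\kappa(z_i,z_j)]$ is positive and invertible.
\end{prop}

\begin{proof}
The series $s=\sum_\gamma\abs{\gamma'}$ converges locally uniformly on $\Omega$. It satisfies $s\geq1$ and $s\circ\gamma=s/\abs{\gamma'}$. Hence each set $\{s\leq M\}$ lies in finitely many translates of a compact fundamental set. It follows that the series $s^{-2}\sum_\gamma\abs{\gamma'}$ converges uniformly on $\Omega$.

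Let $e=p/\Theta$. The function $s^2/\abs{\Theta}$ is invariant and continuous, hence bounded. Therefore
\[
\abs{e}\leq Cs^{-2},\qquad\sum_\gamma\abs{e\circ\gamma}\leq C,\qquad\sum_\gamma e\circ\gamma=1.
\]
Write $C_\gamma h=h\circ\gamma$. For finite $J\subseteq\Gamma$ put $Q_J=\sum_{\gamma\in J}C_\gamma M_e\otimes\gamma^{-1}$, an element of $B(H^2)\otimes_{\min}C^\ast(\Gamma)$. For a representation $\rho$ on $\mc{E}$ and $h\in H^2(\mc{E})$, the Cauchy--Schwarz inequality and a change of variables give
\[
\norm{(\mathrm{id}\otimes\rho)(Q_J)h}_2^2\leq C\int\sum_{\gamma\in J}\abs{e\circ\gamma}\,\norm{h\circ\gamma}^2\leq C^2\int\norm{h}^2s^{-2}\sum_{\gamma\in J}\abs{(\gamma^{-1})'}.
\]
So $Q_J$ converges in norm to some $Q$ as $J$ increases to $\Gamma$. The operator $(\mathrm{id}\otimes\rho)(Q)$ sends $h$ to $\sum_\gamma\rho(\gamma)^{-1}(eh)\circ\gamma$, and is therefore an idempotent with range $H^2_\rho$. The orthogonal projection $P$ onto the range of an idempotent $Q_0$ satisfies $P(1+Q_0-Q_0^\ast)=Q_0$. Thus the image of $Q(1+Q-Q^\ast)^{-1}$ under $\mathrm{id}\otimes\rho$ is $P_{H^2_\rho}$. We obtain $\kappa(z,w)$ by applying to the first tensor factor the functional $T\mapsto\inp{Tk_w}{k_z}$, where $k_w$ is the Szeg\"o kernel at $w$.

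Finally, $A(R)$ separates points, so by (a) evaluation at $z_1,\ldots,z_n$ maps $H^2_\rho$ onto $\mc{E}^n$. Hence $[K^\rho(z_i,z_j)]$ is positive and invertible. Take $\rho$ to be faithful on $C^\ast(\Gamma)$.
\end{proof}

\section{The representations that are needed}\label{optimal}

Given an irreducible representation, we will construct a problem that only nearby representations can detect. It is not hard to find a symbol whose Toeplitz operator has a kernel for just that representation. To turn this into information about Hankel norms, however, the symbol must be unitary-valued. The next lemma arranges this.

\begin{lemma}\label{unitary}
Let $P:\partial R\to M_k$ be continuous and positive definite with $\det P=1$. There is a constant $M$ with the following property. For every $\epsilon>0$ there are a continuous $Q:\partial R\to U(k)$ and invertible elements $G_1,G_2$ of $M_k(A(R))$ such that $\norm{G_i^{\pm1}}_\infty\leq M$ and $\norm{Q-G_1^\ast PG_2}_\infty<\epsilon$.
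\end{lemma}

\begin{proof}
The Hermitian matrices with a repeated eigenvalue have real codimension three. So $P$ is a uniform limit of continuous positive functions $P'$ with determinant one and simple eigenvalues $s_1<\cdots<s_k$. Complex line bundles over a circle are trivial, so $P'=E\Delta E^\ast$ with $E$ continuous and unitary and $\Delta=\diag(s_1,\ldots,s_k)$.

The products $c_j=s_1\cdots s_j$ lie in $(0,1]$. Let $O_j$ be the rotation through the angle $\arccos c_j$ in the coordinates $j$ and $j+1$, and let $O=O_1\cdots O_{k-1}$. For $i\neq j$ the matrix $O_i$ is block diagonal with respect to $\bb{C}^j\oplus\bb{C}^{k-j}$, with blocks of determinant one. Hence the $j$th leading principal minor of $O$ is $c_j$. Gaussian elimination gives $O=T_1^\ast\Delta T_2$, where the $T_i$ are upper triangular with unit diagonal. The matrices $T_i^{\pm1}$ depend continuously on $(s_1,\ldots,s_k)$. They are therefore bounded by a constant that depends only on $P$, provided $P'$ is close to $P$.

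Put $V_n=E\diag(\cl\phi^{\,n},\cl\phi^{\,2n},\ldots,\cl\phi^{\,kn})$. The unitary function $Q=V_nOV_n^\ast$ satisfies
\[
Q=(V_nT_1V_n^\ast)^\ast\,P'\,(V_nT_2V_n^\ast).
\]
Each of the four functions $V_nT_i^{\pm1}V_n^\ast$ has the form $I+\sum_{j=1}^{k-1}\phi^{jn}C_j$, where the $C_j$ are continuous and independent of $n$. By Lemma~\ref{inner}, for large $n$ we can approximate $V_nT_iV_n^\ast$ and its inverse as closely as we like by functions $G_i,G_i'\in M_k(A(R))$. We may then assume that $\norm{G_iG_i'-I}\leq1/2$ on $\partial R$, and hence on $\cl R$. So $G_i$ is invertible and $\norm{G_i^{-1}}_\infty\leq2\norm{G_i'}_\infty$. Choosing first $P'$ and then $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
A dense set is sufficient by Theorem~\ref{pick}, because $A_\rho$ is continuous in $\rho$ by Proposition~\ref{universal}. The irreducible representations are dense when $k=1$ or $g\geq2$. So only the first assertion needs proof.

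Let $S$ be compact and invariant under conjugation, and let $\rho_0\in\Rep_k(\Gamma)\setminus S$ be irreducible. We will find data such that $A_{\cl\rho}\geq0$ for all $\rho\in S$ while $A_{\cl{\rho_0}}\not\geq0$. Applied to the complex conjugate of the closure of the given set, this proves the theorem.

\emph{Step 1: a uniform estimate.} There is a $c\in(0,1]$ such that
\begin{equation}\label{gap}
\norm{Y-Y(0)}_2\geq c\norm{Y}_2\qquad(\rho\in S,\ Y\in H^2(\rho_0,\rho)).
\end{equation}
To see this, let $\gamma_1,\ldots,\gamma_g$ generate $\Gamma$. By Schur's lemma no nonzero matrix intertwines $\rho_0$ with an element of $S$. By compactness there is a $C$ such that
\[
\norm{Z}\leq C\sum_l\norm{\rho_0(\gamma_l)Z\rho(\gamma_l)^\ast-Z}\qquad(Z\in M_k,\ \rho\in S).
\]
For $Z=Y(0)$ the sum is $\sum_l\norm{Y(\gamma_l(0))-Y(0)}$, which is at most a fixed multiple of $\norm{Y-Y(0)}_2$. This proves~\eqref{gap}.

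\emph{Step 2: a unitary symbol.} Let $U$ be a continuous unit of type $(1,\rho_0)$, and let $u$ be a holomorphic $k$th root of $(\det U)^2$. Then $u$ is a continuous character automorphic unit. The function $P=\abs{u}(UU^\ast)^{-1}$ is invariant and has determinant one. Let $Q,G_1,G_2$ be given by Lemma~\ref{unitary}, with $\epsilon$ to be chosen. Put
\[
\Phi=\theta\frac{\cl u}{\abs{u}}Q,\qquad U_1=uU^{-1}G_1,\qquad U_2=U^{-1}G_2,\qquad\Psi=\theta U_1^\ast U_2.
\]
Since $\Psi=\theta(\cl u/\abs{u})G_1^\ast PG_2$, we have $\norm{\Phi-\Psi}_\infty<\epsilon$. Both $\Phi$ and $\Psi$ have type $(\chi,1)$, where $\chi$ is the character of $\theta\cl u$ acting by scalars on $\bb{C}^k$. The functions $U_i^{\pm1}$ are bounded by a constant $M_1\geq1$ that does not depend on $\epsilon$. We take $\epsilon=c/(3M_1^2)$.

Let $\Pi_\rho$ be the orthogonal projection of $L^2(\chi,\rho)$ onto $H^2(\chi,\rho)$. By (d), its kernel is $L^2(\chi,\rho)\cap\theta\cl{H^2(M_k)}$. Let $\rho\in S$ and $X\in H^2(1,\rho)$, and set $Y=U_2X\in H^2(\rho_0,\rho)$. Multiplication by $(U_1^\ast)^{-1}$ preserves $\cl{H^2(M_k)}$, so
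\[
\norm{\Pi_\rho\Psi X}_2\geq\dist\big(U_1^\ast Y,\cl{H^2(M_k)}\big)\geq M_1^{-1}\norm{Y-Y(0)}_2\geq3\epsilon\norm{X}_2.
\]
On the other hand, $X_0=U_2^{-1}$ lies in $H^2(1,\rho_0)$ and $\Pi_{\rho_0}\Psi X_0=\Pi_{\rho_0}(\theta U_1^\ast)=0$. Replace $\Psi$ by $\Phi$ and use the fact that $\Phi$ is unitary-valued. We get
\begin{equation}\label{separation}
\begin{aligned}
\dist(\Phi X,H^2(\chi,\rho))&\leq(1-4\epsilon^2)^{1/2}\norm{X}_2\qquad(\rho\in S,\ X\in H^2(1,\rho)),\\
\dist(\Phi X_0,H^2(\chi,\rho_0))&\geq(1-\epsilon^2)^{1/2}\norm{X_0}_2.
\end{aligned}
\end{equation}

\emph{Step 3: passage to finitely many nodes.} For $F\in M_k(C(\partial R))$, and for $q\in A(R)$ with no zeros on $\partial R$, let
\[
d_\rho(F,q)=\sup\{\dist(FX,qH^2(1,\rho)):X\in H^2(1,\rho),\ \norm{X}_2\leq1\}.
\]
The best approximation to $FX$ has norm at most $\norm{F}_\infty$, and so
\[
d_\rho(F',q')\leq d_\rho(F,q)+\norm{F-F'}_\infty+\norm{F}_\infty\sup_{\partial R}\abs{1-q'/q}.
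\]
Thus $d_\rho$ is continuous, uniformly in $\rho$.

Choose a continuous inner function $B$ with character $\cl\chi$ and a continuous scalar unit $v$ with character $\chi$. For $n\geq1$ let $q=\phi^nBv\in A(R)$. Then $qH^2(1,\rho)=\phi^nBH^2(\chi,\rho)$. By~\eqref{separation}, $d_\rho(\phi^nB\Phi,q)$ is at most $(1-4\epsilon^2)^{1/2}$ on $S$ and at least $(1-\epsilon^2)^{1/2}$ at $\rho_0$.

For large $n$, Lemma~\ref{inner} lets us replace $\phi^nB\Phi$ by a nearby $F\in M_k(A(R))$. We then replace $q$ by $q-\delta$, where $\delta$ is a small regular value of $q$. After these changes $q$ has only simple zeros, finitely many in $R$, and there is a $t>0$ with
\[
\sup_{\rho\in S}d_\rho(F,q)\leq t<d_{\rho_0}(F,q).
\]
Let the nodes $z_j$ represent the zeros of $q$, and let $W_j=F(z_j)/t$. By the division property, $qH^2(1,\rho)$ is the subspace of functions that vanish at the nodes. Hence a contraction satisfying~\eqref{contraction} exists if and only if $d_\rho(F,q)\leq t$. That is, $A_{\cl\rho}\geq0$ if and only if $d_\rho(F,q)\leq t$, and the data have the required properties.
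\end{proof}

\section{The quotient as an operator algebra}\label{envelope}

Fix points $z_1,\ldots,z_n$ in distinct orbits, with $n\geq2g+2$. Choose $q\in A(R)$ with simple zeros at these nodes and no other zeros in $\cl R$. For a representation $\rho$ on $\mc{E}$, the functions in $H^2_\rho$ that vanish at the nodes form the space $\mc{N}_\rho=qH^2_\rho$. Let $\mc{K}_\rho=H^2_\rho\ominus\mc{N}_\rho$, and let $\pi_\rho(f)$ be the compression of $M_f$ to $\mc{K}_\rho$.

Put $\mathbf{K}=[\kappa(z_i,z_j)]$ and $\mc{B}=M_n(C^\ast(\Gamma))$, and write $\rho_n$ for the representation $\mathrm{id}\otimes\rho$ of $\mc{B}$. The map $x\mapsto\rho_n(\mathbf{K})^{-1/2}(x(z_j))_j$ is a unitary from $\mc{K}_\rho$ onto $\mc{E}^n$. It carries $\pi_\rho(f)$ to $\rho_n(\pi(f))$, where
\[
\pi(f)=\mathbf{K}^{-1/2}\diag(f(z_1),\ldots,f(z_n))\mathbf{K}^{1/2}\in\mc{B}.
\]
Each $\pi_\rho$ is completely contractive on $H^\infty_\Gamma/\mc{I}$. Together with Theorem~\ref{pick}, this shows that $\pi$ is a completely isometric embedding of $H^\infty_\Gamma/\mc{I}$ in $\mc{B}$. We must prove that its range generates $\mc{B}$ and that no proper quotient of $\mc{B}$ will serve. Both facts will come from a rigidity property of the compressions $\pi_\rho$.

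\subsection{Multiples of kernel functions}
Let $\mc{L}_j$ be the space of meromorphic functions on $\hat R$ that have at most simple poles at the reflections of the nodes $z_i$, $i\neq j$, and no other poles. It contains $1$, and Riemann's inequality gives $\dim\mc{L}_j\geq n-g\geq g+2$. If $f\in\mc{L}_j$, then $\cl fq$ agrees on $\partial R$ with an element of $A(R)$ that vanishes at $z_j$. So $\cl f\mc{N}_\rho$ is orthogonal to $K^\rho(\cdot,z_j)\xi$, which shows that
\begin{equation}\label{multiples}
fK^\rho(\cdot,z_j)\xi\in\mc{K}_\rho\qquad(f\in\mc{L}_j,\ \xi\in\mc{E}).
\end{equation}

Let $\nu=(\nu_1,\ldots,\nu_g):\partial R\to\bb{R}^g$. Call a tuple $(p_0,\ldots,p_g)$ of boundary points \emph{balanced} if $0$ is an interior point of the convex hull of the vectors $\nu(p_i)$. Such tuples are familiar from the description of the extreme holomorphic functions of positive real part on $R$. A real element of $N$ that is nonnegative on a balanced tuple must be zero.

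\begin{lemma}\label{balanced}
The space $\mc{L}_j$ is spanned by those of its elements that vanish on some balanced tuple.
\end{lemma}

\begin{proof}
Every nonzero real element of $N$ has mean zero and so changes sign. Hence $0$ is interior to the convex hull of $\nu(\partial R)$, and so to that of $\nu(E)$ for some finite set $E$. By (c) we can move the points of $E$ slightly, one at a time, so that any $g$ of their images are linearly independent. By Carath\'eodory's theorem, $0$ is a convex combination of $g+1$ of these images, and independence forces every coefficient to be positive. Thus balanced tuples exist. Being balanced is an open condition, so there are arcs $I_0,\ldots,I_g$ whose product consists of balanced tuples.

Let $\ell$ be a nonzero linear functional on $\mc{L}_j$. The evaluations at the points of any arc span the dual of $\mc{L}_j$, which has dimension at least $g+2$. We can therefore choose $p_i\in I_i$ successively so that $\ell$ and the evaluations at $p_0,\ldots,p_g$ are linearly independent. Then some $f\in\mc{L}_j$ vanishes on this tuple and has $\ell(f)\neq0$.
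\end{proof}

\subsection{Rigidity and the $C^\ast$-envelope}
The last step of the next proof is the argument by which Abrahamse and Douglas~\cite{abrahamsedouglas} classify bundle shifts.

\begin{prop}\label{rigid}
Let $\rho$ and $\tau$ be representations, and let $V:\mc{K}_\rho\to\mc{K}_\tau$ be an isometry with $V^\ast\pi_\tau(f)V=\pi_\rho(f)$ for all $f\in A(R)$. Then $V$ is multiplication by a constant operator $T$ that satisfies $T\rho(\gamma)=\tau(\gamma)T$ for all $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
Write $[x,y]\in L^1_\Gamma$ for the pointwise inner product of $x$ and $y$, and $\abs{x}$ for the pointwise norm. The hypothesis and its complex conjugate say that
\[
b(x,y):=[Vx,Vy]-[x,y]\in N\qquad(x,y\in\mc{K}_\rho).
\]

We first show that $b=0$. Let $x_0=K^\rho(\cdot,z_j)\xi$, let $f\in\mc{L}_j$ be nonzero and vanish on a balanced tuple $(p_i)$, and let $x=fx_0$. Then $x\in\mc{K}_\rho$ by~\eqref{multiples}, and $b(x,x)\geq-\abs{f}^2\abs{x_0}^2$. Now $b(x,x)$ is continuous and $\abs{x_0}^2$ is integrable, while $\abs{f}^{-2}$ is not integrable near $p_i$. It follows that $b(x,x)(p_i)\geq0$ for each $i$, and so $b(x,x)=0$. Thus $\abs{Vx}=\abs{x}$ almost everywhere. For any $y\in\mc{K}_\rho$ we then have
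\[
\abs{b(x,y)}\leq\abs{f}\,\abs{x_0}\,(\abs{y}+\abs{Vy}).
\]
So $b(x,y)/f$ is integrable. This forces $b(x,y)$ to vanish at every $p_i$, and hence identically. By Lemma~\ref{balanced} and linearity, $b(x_0,y)=0$. The vectors $x_0$ span $\mc{K}_\rho$, so $b=0$.

Consequently the map $\sum f_ix_i\mapsto\sum f_iVx_i$, where $f_i\in L^\infty_\Gamma$ and $x_i\in\mc{K}_\rho$, is isometric. Extend it by continuity, and then by zero on $\mc{Z}=L^2_\rho\ominus L^\infty_\Gamma\mc{K}_\rho$. The resulting operator $T:L^2_\rho\to L^2_\tau$ commutes with $L^\infty_\Gamma$. Restriction to a fundamental set identifies $L^2_\rho$ with $L^2(\partial R;\mc{E})$, and similarly for $\tau$. So $T$ is multiplication by a bounded function of type $(\tau,\rho)$.

Suppose that $h\in L^2_\rho$ is orthogonal to both $A(R)\mc{K}_\rho$ and $\cl{A(R)}\mc{K}_\rho$, where the bar denotes complex conjugation. We claim that $Th=0$. Indeed, $[x,h]\in N$ for all $x\in\mc{K}_\rho$. By~\eqref{multiples}, $f\mapsto f[x_0,h]$ maps $\mc{L}_j$ into $N$. This map has a kernel, since $\dim\mc{L}_j>g$. So $[x_0,h]=0$ almost everywhere for each $x_0$, and $h\in\mc{Z}$.

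If $h\in H^2_\rho$ is orthogonal to $A(R)\mc{K}_\rho$, then $h\in\mc{N}_\rho$, so $h$ is also orthogonal to $\cl{A(R)}\mc{K}_\rho$ and $Th=0$. Since $T$ maps $A(R)\mc{K}_\rho$ into $H^2_\tau$, we get $TH^2_\rho\subseteq H^2_\tau$. Similarly, if $h\in L^2_\rho\ominus\mc{N}_\rho$ is orthogonal to $\cl{A(R)}\mc{K}_\rho$, then $h\perp H^2_\rho$ and $Th=0$. So $T$ maps $L^2_\rho\ominus\mc{N}_\rho$ into $L^2_\tau\ominus\mc{N}_\tau$. This says that $T^\ast(qH^2_\tau)\subseteq qH^2_\rho$, and therefore $T^\ast H^2_\tau\subseteq H^2_\rho$.

Let $U$ be a unit of type $(1,\rho)$. Then $TU^{-1}\xi\in H^2_\tau$ for every $\xi\in\mc{E}$, so $T$ is a bounded holomorphic function. By the same reasoning so is $T^\ast$. Hence $T$ is constant, and a constant of type $(\tau,\rho)$ is an intertwiner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{env}]
Every unital representation of $\mc{B}$ on a separable space is equivalent to some $\rho_n$. Under our identification of $\mc{K}_\rho$ with $\mc{E}^n$, the isometry $V$ of Proposition~\ref{rigid} becomes $I_n\otimes T$. It therefore intertwines $\rho_n$ and $\tau_n$ on all of $\mc{B}$.

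Let $\mc{B}_0$ be the $C^\ast$-algebra generated by the range of $\pi$. Taking $\tau=\rho$, we see that every unitary commuting with $\rho_n(\mc{B}_0)$ commutes with $\rho_n(\mc{B})$. So these two algebras have the same weak closure. Since $\mc{B}$ is separable, every bounded functional on $\mc{B}$ has the form $a\mapsto\inp{\rho_n(a)x}{y}$ for some $\rho$. A functional that vanishes on $\mc{B}_0$ is therefore zero, and $\mc{B}_0=\mc{B}$.

By the universal property of the envelope~\cite[Chapter~15]{paulsen}, there is a surjective $\ast$-homomorphism $\eta:\mc{B}\to C^\ast_e(H^\infty_\Gamma/\mc{I})$ that is completely isometric on the range of $\pi$. Let $\rho$ be faithful on $C^\ast(\Gamma)$. Arveson's extension theorem gives a unital completely positive map $\psi$ on the envelope with $\psi\eta\pi=\rho_n\pi$. By Stinespring's theorem, $\psi\eta=V^\ast\tau_n(\cdot)V$ for some $\tau$ and some isometry $V$. Proposition~\ref{rigid} applies to $V$, and so $\psi\eta=\rho_n$. Since $\rho_n$ is faithful, $\eta$ is injective.
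\end{proof}

We end by saying what is left open. Theorems~\ref{nehari} and~\ref{pick} have no hypothesis on the group, but Theorem~\ref{sharp} must have one. For the punctured disk, for example, $\hat\Gamma=\bb{T}$ and yet the trivial character suffices. We have not determined the sufficient sets, or the $C^\ast$-envelope, for infinitely generated groups. Also, the bound $n\geq2g+2$ in Theorem~\ref{env} is not best possible for the annulus, where three nodes are enough~\cite{mcculloughpaulsen}. We do not know the least number of nodes that works when $g\geq2$.

\end{document}
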